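\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Gaussian mixtures match every affine system in $L_2(\R^d)$,\\
and outperform them all when $d\ge 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D$ be the dictionary of all affine images of the Gaussian on $\R^d$.
Erb, Hangelbroek and Ron proposed that $\D$ is \emph{universal} for $N$-term approximation,
and proved that in the plane it does as well as curvelets.
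We characterize the Bessel systems whose rates $\D$ attains.
They include, in every dimension and without logarithmic loss, all Bessel systems made of
affine images of uniformly Schwartz generators. They do not include Gabor systems with Gaussian window.
The dictionary also attains the exponents of arbitrary anisotropic simplicial meshes.

We then show that in high dimensions $\D$ is strictly more powerful than these methods.
For a bounded domain with a smooth boundary, neither meshes nor affine systems with polynomially
bounded coefficients can improve on the exponent in the error $N^{-1/(d-1)}$.
Gaussian mixtures attain every exponent below $3/(2(d+1))$ for every $C^3$ boundary,
which is better as soon as $d\ge6$. The improvement begins at $d=5$ for convex domains and at $d=4$
for ellipsoids. Over the class of $C^3$ boundaries our exponent is optimal, up to replacing
$d+1$ by $d-1$. The gain comes from cancellation: a polynomial in the difference of two
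Gaussians can have a sharp transition along any quadric.
\end{abstract}

\section{Introduction}

\subsection{The Gaussian mixture dictionary and its universality}

We study nonlinear approximation from the dictionary
\[
\D:=\{x\mapsto e^{-|Ax+b|^2}\mid A\in GL(d,\R),\ b\in\R^d\},
\]
and from its isotropic part $\D_0$, in which $A$ is a multiple of the identity.
A \emph{mixture with $N$ components} is a real linear combination of at most $N$ members of $\D$.
The signs and sizes of the coefficients are not restricted.
We write $\sigma_N(f)_p$ for the $L_p(\R^d)$-distance from $f$ to these mixtures, and
$\sigma^0_N(f)_p$ for the corresponding distance when only $\D_0$ is used.

Erb, Hangelbroek and Ron \cite{EHR} trace the popularity of $\D$ to the belief that it is universal:
a function that is sparse in any of the standard representation systems should be approximated
equally well by mixtures. For wavelets this was proved by Kyriazis and Petrushev \cite{KP} and by
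Hangelbroek and Ron \cite{HR}. For the planar curvelets of Cand\`es and Donoho \cite{CD} it is the
main theorem of \cite{EHR}. Its proof rests on showing that the errors made on individual curvelets
form a Bessel system, which uses the geometry of their frequency tiling.
In three dimensions, a rate $N^{-1/2}$ up to logarithms for piecewise smooth functions appears in
the literature on Gaussian splatting \cite{HW}.

Two questions remain. Which systems does $\D$ match? And is matching them all that it can do?

The second question seems to have an evident answer. The members of $\D$ are affine images of one
bump, so they should follow a curved edge only by flat pieces. With $N$ flat pieces, a curved
hypersurface in $\R^d$ is resolved to within $N^{-2/(d-1)}$, which gives an $L_2$-error
$N^{-1/(d-1)}$. This is the benchmark for curvelets and shearlets \cite{CD,KLL}, and we call it the
\emph{parabolic barrier}. We show that Gaussian mixtures pass it.

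\subsection{Matching and surpassing affine systems: main results}

By an \emph{affine system} we mean a countable family of $L_2$-normalized affine images of functions
from a bounded subset of the Schwartz space. Nothing is assumed about the affine maps.

\begin{theorem}\label{t:intro1}
Let $d\ge1$, let $\Psi$ be an affine system with the Bessel property, and let $\alpha>1/2$.
If $f=\sum_n\omega_n\psi_n$ with distinct $\psi_n\in\Psi$ and $|\omega_n|\le n^{-\alpha}$, then
$\sigma_N(f)_2\le CN^{\frac12-\alpha}$.
\end{theorem}

For planar curvelets this is the theorem of \cite{EHR}. Theorem \ref{t:systems} below gives a
necessary and sufficient condition for a Bessel system to be matched in this way, and Theorem
\ref{t:meshes} treats adaptive meshes. Our principal result concerns the second question.

\begin{theorem}\label{t:intro2}
Let $d\ge6$, and let $\Omega\subset\R^d$ be any bounded domain with a $C^3$ boundary. Then
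\[
\sigma_N(\chi_\Omega)_2=\mathcal O(N^{-r})\qquad\text{for every } r<\frac{3}{2(d+1)} .
\]
No exponent above the smaller number $1/(d-1)$ is attained for $\chi_\Omega$ by $N$ members of an
affine system with polynomially bounded coefficients, or by piecewise polynomials of fixed degree
on $N$ simplices.
\end{theorem}

The table lists the exponents obtained in Theorem \ref{t:cartoon}, up to an arbitrarily small loss.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
edge & dictionary & exponent & compared with & better for\\ \hline
$C^3$ & $\D$ & $3/(2d+2)$ & $1/(d-1)$ & $d\ge6$\\
$C^3$, convex & $\D$ & $3/(2d+1)$ & $1/(d-1)$ & $d\ge5$\\
ellipsoid & $\D$ & $1/2$ & $1/(d-1)$ & $d\ge4$\\
$C^2$ & $\D_0$ & $1/(d+1)$ & $1/(2d-2)$ (wavelets) & $d\ge4$
\end{tabular}
\end{center}
Over the class of all $C^\beta$ edges, $\beta=2,3$, mixtures cannot attain an exponent above
$\beta/(2d-2)$ (Theorem \ref{t:count}). The first and last rows are therefore within a factor
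$(d-1)/(d+1)$ of the best possible. The last row says that in high dimensions even \emph{isotropic}
Gaussians come close to the shearlet benchmark.

Exponents above $1/(d-1)$ are known for methods that build curved boundaries into their atoms
\cite{CWBB}, and for deep networks \cite{PV}. We know of no earlier result of this kind for the
affine orbit of a Gaussian. The closest work is \cite{Fail}, where the Bernstein inequality that
would identify the approximation spaces of $\D_0$ with Besov spaces is disproved for $d\ge2$.
Theorem \ref{t:cartoon}(c) shows that for $d\ge4$ the gain over wavelets extends to the entire
cartoon class.

Several matters are not settled here. We do not close the gap between $d+1$ and $d-1$, and we do not
claim that the dimensions in the table are the smallest possible. The mixtures that pass the barrier
necessarily have very large coefficients (Remark \ref{r:large}). Thus Theorem \ref{t:intro2}
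describes the expressive power of $\D$, and does not supply a stable numerical method.

\subsection{The approximation schemes}

\textbf{Step I: individual atoms.}
A Schwartz function, or a polynomial on a simplex, is approximated by $M$ Gaussians with an error that
decays faster than any power of $M$. Since $\D$ is affine invariant, the estimate does not depend on
the shape of the atom. For band-limited atoms this step is as in \cite{HR,EHR}.

\textbf{Step II: budgeting and adding the errors.}
We distribute the budget among the atoms as in \cite{EHR}. We then replace each approximant by a
\emph{random} mixture whose mean is the atom. The errors are independent and centered, so they are
orthogonal on average, and no Bessel property has to be verified for them.
Random sparsification goes back to Maurey \cite{Pi}; closely related general estimates are in
\cite{DT}. The way we remove the bias is borrowed from multilevel simulation \cite{RG}, and unbiased
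random atoms were recently used for ReLU networks in \cite{YW}. For the transfer of rates from affine
systems to neural networks, see \cite{BGKP}.

\textbf{Step III: curved edges.}
Any quadric can be written as $\{q_1=q_2\}$, where $q_1,q_2$ are nonnegative quadratic polynomials.
If a polynomial $p_m$ of degree $m$ approximates the step function, then
\[
p_m(e^{-q_1}-e^{-q_2})
\]
is bounded on $\R^d$ and changes from $0$ to $1$ within a distance of order $1/m$ from the quadric.
Products of Gaussians are Gaussians, so this function has $\mathcal O(m^2)$ terms \emph{in every
dimension}. Flat pieces need about $m^{(d-1)/2}$ terms for the same resolution. We apply this
construction on patches on which the edge is close to a quadric.

\subsection{Organization}
Section \ref{s:setting} contains the definitions, the precise theorems, and three lemmas that
correspond to the three steps. Section \ref{s:upper} derives the upper bounds from the lemmas.
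The lemmas are proved in sections \ref{s:ind} and \ref{s:sum}, and the lower bounds in section
\ref{s:lower}. The appendix contains a decomposition of polynomials on simplices.

\section{Setting and main results}\label{s:setting}

All functions are real valued. The constants $c,C>0$ may change from line to line.

\subsection{Affine systems and meshes}
Let $\F$ be a bounded subset of the Schwartz space $\mathcal S(\R^d)$. An \emph{$\F$-atom} is a function
\[
\psi=|\det A|^{1/2}\,g(A(\cdot-b)),\qquad g\in\F,\ A\in GL(d,\R),\ b\in\R^d .
\]
An affine system is a countable family of $\F$-atoms for a single $\F$. Examples are Meyer wavelets,
their tensor products, smooth band-limited shearlets, and curvelets (see the appendix of \cite{EHR}).
A countable family $\Psi\subset L_2$ is a \emph{Bessel system} if
$\|\sum_\psi\omega_\psi\psi\|_2\le C\|\omega\|_{\ell_2}$.

A \emph{mesh} $\T$ is a finite set of $d$-simplices with disjoint interiors. No shape condition is
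imposed. We fix a degree $\mu$. A \emph{spline} on $\T$ is a function that is a polynomial of degree
at most $\mu$ on each simplex and vanishes elsewhere. We write $e(f,\T)_p$ for the $L_p$-distance from
$f$ to these splines. A sequence $(\T_j)$ is \emph{nested} if each simplex of $\T_j$ is a union of
simplices of $\T_{j+1}$.

\subsection{The cartoon classes}
Let $\beta\in\{2,3\}$ and $\kappa\ge1$. The class $\E^\beta=\E^\beta(\kappa)$ consists of the functions
$f=f_1+f_2\chi_\Omega$, where $\Omega=\{\varrho<0\}$ and
\[
\supp f_i\subset\{|x|\le\kappa\},\quad \|f_i\|_{C^2}\le\kappa,\quad
\|\varrho\|_{C^\beta(\R^d)}\le\kappa,\quad |\varrho|+|\nabla\varrho|\ge1/\kappa .
\]
In the subclass $\E^3_{\rm conv}$ we also require the Hessian of $\varrho$ to be positive semidefinite
at each point of $\partial\Omega$. If $\Omega$ is a bounded domain with a $C^\beta$ boundary, then
$\chi_\Omega\in\E^\beta(\kappa)$ for some $\kappa$: take for $\varrho$ a smooth truncation of the signed
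distance to $\partial\Omega$. If $\beta=3$ and $\Omega$ is convex, this choice gives
$\chi_\Omega\in\E^3_{\rm conv}$.

\subsection{The main results}

\begin{theorem}[Systems]\label{t:systems}
For a Bessel system $\Psi\subset L_2(\R^d)$ the following are equivalent.
In {\rm(ii)} and {\rm(iii)}, $f=\sum_n\omega_n\psi_n$ with distinct $\psi_n\in\Psi$ and $\omega\in\ell_2$.
\begin{enumerate}
\item[\rm(i)] For every $K$, $\ \sup_{\psi\in\Psi}\sigma_M(\psi)_2=\mathcal O(M^{-K})$.
\item[\rm(ii)] For every $r>0$ there is $C$ such that, for all $f$ and $N$,
\[
\sigma_{27N}(f)_2\le C\Big(\sum_n\min(1,n/N)^{2r}\,\omega_n^2\Big)^{1/2}.
\]
\item[\rm(iii)] For every $\alpha>1/2$, if $|\omega_n|=\mathcal O(n^{-\alpha})$ then
$\sigma_N(f)_2=\mathcal O(N^{\frac12-\alpha})$.
\end{enumerate}
These statements hold if $\Psi$ is an affine system. They fail if $\Psi$ contains
$\cos(\lambda x_1)e^{-|x|^2}$ for arbitrarily large $\lambda$.
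\end{theorem}

\begin{theorem}[Meshes]\label{t:meshes}
Let $1\le p<\infty$, $s>0$ and $f\in L_p(\R^d)$. Suppose that there are meshes $\T_0,\T_1,\dots$ with
$\#\T_j=\mathcal O(2^j)$ and $e(f,\T_j)_p=\mathcal O(2^{-js})$. Then
$\sigma_N(f)_p=\mathcal O(N^{-s+\eps})$ for every $\eps>0$. If the meshes are nested and $p\le2$, then
$\sigma_N(f)_p=\mathcal O(N^{-s})$.
\end{theorem}

\begin{theorem}[Cartoons]\label{t:cartoon}
Let $d\ge2$, $\kappa\ge1$ and $\eps>0$. There is $C=C(d,\kappa,\eps)$ such that, for all $N\ge1$,
\begin{enumerate}
\item[\rm(a)] $\sigma_N(f)_2\le CN^{-\frac{3}{2d+2}+\eps}$ for $f\in\E^3$;
\item[\rm(b)] $\sigma_N(f)_2\le CN^{-\frac{3}{2d+1}+\eps}$ for $f\in\E^3_{\rm conv}$;
\item[\rm(c)] $\sigma^0_N(f)_2\le CN^{-\frac{1}{d+1}+\eps}$ for $f\in\E^2$;
\item[\rm(d)] $\sigma_N(\chi_E)_2\le C|E|^{1/2}N^{-1/2}$ for every solid ellipsoid $E$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The parabolic barrier]\label{t:barrier}
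Let $d\ge2$, let $\Omega$ be a bounded domain with a $C^2$ boundary, let $\F\subset\mathcal S$ be
bounded, and let $\gamma,\eps>0$. For all large $N$,
\[
\|\chi_\Omega-S\|_2\ge N^{-\frac1{d-1}-\eps}
\]
whenever $S=\sum_{j=1}^Na_j\psi_j$ with $\F$-atoms $\psi_j$ and $|a_j|\le N^\gamma$, and also
whenever $S$ is a spline on a mesh with at most $N$ simplices.
\end{theorem}

\begin{theorem}[A limit for all mixtures]\label{t:count}
Let $d\ge2$ and $\beta\in\{2,3\}$, and let $\kappa$ be sufficiently large. Then, for $N\ge2$,
\[
\sup_{f\in\E^\beta}\sigma_N(f)_2\ge c\,(N\log N)^{-\frac{\beta}{2(d-1)}} .
\]
\end{theorem}

Theorem \ref{t:intro1} follows from Theorem \ref{t:systems}, and Theorem \ref{t:intro2} from Theorems
\ref{t:cartoon}(a) and \ref{t:barrier}. The upper bounds rest on three lemmas.

\begin{lemma}[Individual approximation]\label{l:ind}
Let $1\le p<\infty$ and $K>0$.
\begin{enumerate}
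\item[\rm(a)] If $\F\subset\mathcal S$ is bounded, then $\sigma^0_M(g)_p\le CM^{-K}$ for all $g\in\F$ and
$M\ge1$. Hence $\sigma_M(g\circ\Phi)_p\le C|\det\Phi|^{-1/p}M^{-K}$ for every invertible affine map $\Phi$.
If $\Phi$ is a similarity, the same bound holds for $\sigma_M^0$.
\item[\rm(b)] For every simplex $T$ and every polynomial $P$ of degree at most $\mu$,
$\sigma_M(P\chi_T)_p\le CM^{-K}\|P\chi_T\|_p$, with $C=C(d,\mu,p,K)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Adding errors]\label{l:sum}
Let $1\le p\le2$ and $K>1$. Suppose that $\psi_1,\dots,\psi_n\in L_p$ satisfy
$\sigma_M(\psi_i)_p\le b_iM^{-K}$ for all $M\ge1$. Then, for all positive integers $M_1,\dots,M_n$ and
$N\ge9\sum_iM_i$,
\[
\sigma_N\Big(\sum_i\psi_i\Big)_p\le C(p,K)\Big(\sum_ib_i^pM_i^{-Kp}\Big)^{1/p}.
\]
\end{lemma}

\begin{lemma}[A step along a quadric]\label{l:step}
Let $q_1,q_2$ be nonnegative polynomials of degree at most two on $\R^d$, and let $m\ge1$. There is a
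polynomial $\Theta$ of degree at most $m$ in $e^{-q_1}$ and $e^{-q_2}$ such that, on all of $\R^d$,
\[
0\le\Theta\le1,\qquad |\Theta-\chi_{\{q_1<q_2\}}|\le\frac{C}{1+m|e^{-q_1}-e^{-q_2}|},
\]
with an absolute constant $C$. If $G$ is a mixture with $M$ components, then $G\Theta$ is a mixture with
$M(m+1)^2$ components, and with $M(m+1)$ components if $q_2$ is constant. If $G$ is isotropic and the
Hessians of $q_1,q_2$ are multiples of the identity, then $G\Theta$ is isotropic.
\end{lemma}

\section{Proof of the upper bounds}\label{s:upper}

\subsection{Systems}
\begin{proof}[Proof of Theorem \ref{t:systems}]
(i)$\Rightarrow$(ii). For $n\le N$ put $M_n=\lceil\sqrt{N/n}\,\rceil$, so that $\sum_{n\le N}M_n\le3N$.
Apply Lemma \ref{l:sum} to the functions $\omega_n\psi_n$, with $K=2r+2$ and $b_n=C|\omega_n|$. This gives
\[
\sigma_{27N}\Big(\sum_{n\le N}\omega_n\psi_n\Big)_2^2\le C\sum_{n\le N}(n/N)^{2r}\omega_n^2 .
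\]
By the Bessel property, the squared norm of the remaining terms is at most $C\sum_{n>N}\omega_n^2$.

(ii)$\Rightarrow$(iii). Take $r>\alpha-1/2$.

(iii)$\Rightarrow$(i). Let $\alpha=K+1/2$. The functions with
$\|f\|_2+\sup_NN^K\sigma_N(f)_2<\infty$ form a quasi-Banach space $Y$ that is continuously embedded in
$L_2$. The map $\omega\mapsto\sum_\psi\omega_\psi\psi$ is continuous from the Lorentz space
$\ell_{1/\alpha,\infty}(\Psi)$ into $L_2$, and by (iii) its range lies in $Y$. By the closed graph
theorem it is bounded into $Y$. Applying it to the unit vectors gives (i).

Affine systems satisfy (i) by Lemma \ref{l:ind}(a). For the last assertion, recall that a nontrivial
combination of $M$ univariate Gaussians with distinct variances has at most $2M-2$ real zeros \cite{KMV}.
Sign changes persist under small perturbations of the variances. So a mixture $G$ with $M$ components has
at most $2M-2$ sign changes on each line. Let $\lambda$ be large and $M\le\lambda/(16\pi)$, and consider a
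segment $[0,1]\times\{x'\}$ with $|x'|\le1$. On at least half of the full periods of $\cos(\lambda x_1)$ in
this segment, $G$ does not change sign. Each such period contributes at least $c/\lambda$ to the integral of
$|G-\cos(\lambda x_1)e^{-|x|^2}|^2$ over the segment. Hence
$\sigma_M(\cos(\lambda x_1)e^{-|x|^2})_2\ge c$, and (i) fails.
\end{proof}

\subsection{Meshes}
\begin{proof}[Proof of Theorem \ref{t:meshes}]
Choose splines $S_j$ on $\T_j$ with $\|f-S_j\|_p\le C2^{-js}$. Approximate each of the
$\mathcal O(2^j)$ pieces of $S_j$ by $\lceil2^{j\eps}\rceil$ Gaussians. By Lemma \ref{l:ind}(b) the
total error is at most $C2^j2^{-j\eps K}\|S_j\|_p$, which is $\mathcal O(2^{-js})$ for large $K$.
This proves the first assertion.

If the meshes are nested, then $D_j:=S_j-S_{j-1}$, with $S_{-1}:=0$, is a spline on $\T_j$, and
\[
\sum_{T\in\T_j}\|D_j\chi_T\|_p^p=\|D_j\|_p^p\le C2^{-jsp}.
\]
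Apply Lemma \ref{l:sum} to the functions $D_j\chi_T$ for $j\le l$ and $T\in\T_j$, with the budgets
$\lceil2^{(l-j)/2}\rceil$ and with $K=2s+2$. The budgets sum to $\mathcal O(2^l)$, and
\[
\sigma_{C2^l}(S_l)_p^p\le C\sum_{j\le l}2^{-jsp}\,2^{-(l-j)(s+1)p}\le C2^{-lsp}.\qedhere
\]
\end{proof}

\subsection{Cartoon functions}
\begin{proof}[Proof of Theorem \ref{t:cartoon}]
Let $h>0$ be small, and put $m=\lceil1/h\rceil$ and $M=\lceil h^{-\eps}\rceil$. All constants depend only
on $d,\kappa,\eps$. We call $g\circ\Phi$ a \emph{bump} if $\Phi$ is affine with $|\det\Phi|\ge c$ and
$g$ belongs to a fixed bounded subset of $C_c^\infty(\R^d)$. The bump is \emph{isotropic} if $\Phi$ is
a similarity. By Lemma \ref{l:ind}(a), every bump is within $Ch^{d+2}$, in $L_2$, of a mixture with $M$
components, which is isotropic if the bump is.

\smallskip\noindent\textbf{Localization.}
Let $\varphi(\cdot/h-k)$, $k\in\mathbb Z^d$, be a smooth nonnegative partition of unity whose members are
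supported in balls $B_k$ of radius $\sqrt d\,h$. Only $\mathcal O(h^{-d})$ of these balls meet
$\{|x|\le\kappa\}$, and $\mathcal O(h^{1-d})$ of those meet $\partial\Omega$. In the $k$th term of the
resulting decomposition of $f$, replace $f_1$ and $f_2$ by their Taylor polynomials of degree one at the
center of $B_k$. This changes $f$ by $\mathcal O(h^2)$ in $L_2$. The new function is a sum of
$\mathcal O(h^{-d})$ isotropic bumps and $\mathcal O(h^{1-d})$ \emph{edge terms} $w\chi_\Omega$.
In an edge term, $w$ is an isotropic bump of scale $h$, supported in a ball $B=B_k$ that meets
$\partial\Omega$.

Fix an edge term. After a rigid motion, and after multiplying $\varrho$ by a constant of order one, we have
$0\in B\cap\partial\Omega$ and $\nabla\varrho(0)=e_d$. Write $x=(x',x_d)$. Then
\begin{equation}\label{e:flat}
|\varrho(x)-x_d|\le C_1h^2\qquad\text{on }B.
\end{equation}

In each case below we choose linear coordinates $y$, a function $u(y)=y_d+q_0(y')$, and a set
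$U\subset B$ on which $|y|\le C$. On $U$ the following will hold:
\begin{equation}\label{e:cond}
q_1,q_2\le C,\qquad q_1-q_2=u+\mathcal O(h),\qquad
t\varrho=u+\mathcal O(h)\ \text{ for some constant }t>0.
\end{equation}
Let $\Theta$ be given by Lemma \ref{l:step}. Where $|u|\ge Ch$, the functions $\varrho$ and $q_1-q_2$ have
the sign of $u$, and $|e^{-q_1}-e^{-q_2}|\ge c|u|$. Elsewhere we use $|\Theta-\chi_\Omega|\le1$.
Thus \eqref{e:cond} implies
\begin{equation}\label{e:key}
|\Theta-\chi_\Omega|\le\frac{C}{1+|u|/h}\ \text{ on }U,\qquad\text{and}\qquad
\int_{|y|\le C}\frac{dy}{(1+|u|/h)^2}\le Ch .
\end{equation}
The second inequality holds because $\partial u/\partial y_d=1$.

\smallskip\noindent\textbf{Case (c).}
Take $y=x/h$, $u=y_d$ and $U=B$, and let
\[
q_1=|y+e_d/4|^2,\qquad q_2=|y-e_d/4|^2 .
\]
Then $q_1-q_2=u$, and \eqref{e:cond} follows from \eqref{e:flat} with $t=1/h$. Since $dx=h^d\,dy$,
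\eqref{e:key} gives $\|w\Theta-w\chi_\Omega\|_2^2\le Ch^{d+1}$. These errors are supported in the balls
$B_k$, which have bounded overlap. So replacing every edge term by $w\Theta$ causes a total squared error
of at most $Ch^{1-d}h^{d+1}=Ch^2$.

Now replace every bump, including the factors $w$, by its approximating mixture. There are
$\mathcal O(h^{-d})$ bumps and $0\le\Theta\le1$, so this adds $\mathcal O(h^2)$ to the error. The result is
an isotropic mixture with at most
\[
CM(h^{-d}+h^{1-d}m^2)\le Ch^{-(d+1)-\eps}
\]
components, and its error is $\mathcal O(h)$. Since $\eps$ is arbitrary, (c) follows.

\smallskip\noindent\textbf{Case (a).}
Take $y=(x'/h,\ x_d/h^2)$. Let $\zeta\in C_c^\infty(\R)$ equal $1$ on $[-C_1,C_1]$, and put
$W=w\,\zeta(y_d)$, which is a bump. By \eqref{e:flat}, $\chi_\Omega=\chi_{\{y_d<0\}}$ on the part of $B$
where $|y_d|>C_1$. Therefore
\[
w\chi_\Omega=W\chi_\Omega+\sum_{i\ge0}w\,\big(\zeta(2^{-i-1}y_d)-\zeta(2^{-i}y_d)\big)\chi_{\{y_d<0\}} .
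\]
On $B$ we have $|y_d|\le C/h$, so only the $\mathcal O(\log(1/h))$ terms with $2^i\le C/h$ are nonzero.
Each of them is smooth, and is a bump in the variables $(y',2^{-i}y_d)$.

It remains to treat $W\chi_\Omega$. Let $q_0(x')$ be the second order Taylor term of $\varrho(x',0)$ at the
origin. On $U=\supp W$ we have $|x'|\le Ch$ and $|x_d|\le Ch^2$. Hence
\[
\varrho(x)=x_d+q_0(x')+\mathcal O(|x_d||x|+|x|^3)=h^2\big(u+\mathcal O(h)\big),\qquad u:=y_d+q_0(y').
\]
Choose a constant $C_2$ so large that
\[
q_2:=C_2(1+|y|^2)\qquad\text{and}\qquad q_1:=u+q_2
\]
are both nonnegative. Then \eqref{e:cond} holds with $t=h^{-2}$. Now $dx=h^{d+1}dy$, so \eqref{e:key} gives
$\|W\Theta-W\chi_\Omega\|_2^2\le Ch^{d+2}$. By bounded overlap, the total squared error over all edge terms
is at most $Ch^{1-d}h^{d+2}=Ch^3$.

There are again $\mathcal O(h^{-d})$ bumps in all, and we replace them by mixtures as before. The result has
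$\mathcal O(h^{-(d+1)-\eps})$ components and error $\mathcal O(h^{3/2})$. This proves (a).

\smallskip\noindent\textbf{Case (b).}
We proceed as in (a), but now $q_0\ge0$, which allows a cheaper treatment of $W\chi_\Omega$.
Using a smooth nonnegative partition of unity in the variable $y_d/\sqrt h$, write $W=\sum_lW_l$.
There are $\mathcal O(h^{-1/2})$ nonzero terms, and $\sum_l|W_l|=|W|$. On $\supp W_l$ we have
$|y_d-t_l|\le C\sqrt h$ for some $t_l$ with $|t_l|\le C$. Each $W_l$ is a bump in the variables
$(y',(y_d-t_l)/\sqrt h)$. For the $l$th term, take $q_2:=C_2$ to be constant, and let
\[
q_1:=u+(y_d-t_l)^2+C_2=q_0(y')+\big(y_d-t_l+\tfrac12\big)^2+t_l-\tfrac14+C_2 .
\]
This is nonnegative if $C_2$ is large, and \eqref{e:cond} holds on $U=\supp W_l$. Denote the resulting
function by $\Theta_l$. By \eqref{e:key},
\[
\Big|\sum_lW_l\Theta_l-W\chi_\Omega\Big|\le\frac{C|W|}{1+|u|/h},
\]
so the total error is again $\mathcal O(h^{3/2})$. The number of bumps is still $\mathcal O(h^{-d})$.
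Since $q_2$ is constant, the number of components is at most
\[
CM(h^{-d}+h^{1-d}h^{-1/2}m)\le Ch^{-(d+\frac12)-\eps}.
\]
This proves (b).

\smallskip\noindent\textbf{Case (d).}
By affine invariance we may take $E$ to be the unit ball. Let $m\ge1$ be arbitrary and put $s=e^{-|x|^2}$.
Then $\chi_E=s\,(e\chi_E+L(s))$, where $L(s)=(1/s-e)\chi_{\{s>1/e\}}$ is Lipschitz on $[0,1]$.
By Jackson's theorem there is a polynomial $L_m$ of degree at most $m$ with $|L-L_m|\le C/m$ on $[0,1]$.
Let $\Theta$ correspond to $q_1=|x|^2$ and $q_2=1$. Then $G=s\,(e\Theta+L_m(s))$ is a combination of the
$m+1$ Gaussians $s,\dots,s^{m+1}$, and
\[
|\chi_E-G|\le\frac{Cs}{1+m|s-1/e|}.
\]
The $L_2$-norm of the right side is $\mathcal O(m^{-1/2})$.
\end{proof}

\section{Individual approximation}\label{s:ind}

\begin{proof}[Proof of Lemma \ref{l:ind}]
(a) Expand $g=\sum_\nu c_\nu H_\nu$ in Hermite functions. The norms
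$(\sum_\nu(1+|\nu|)^{2l}c_\nu^2)^{1/2}$, $l\in\mathbb N$, generate the topology of $\mathcal S$
\cite[Appendix to \S V.3]{RS}. One of them dominates the $L_p$-norm, and all of them are bounded on $\F$.
Hence the partial sum $g_k$ over $|\nu|\le k$ satisfies $\|g-g_k\|_p\le C(k+1)^{-dK}$, uniformly on $\F$.

We can write $g_k=R(\partial)e^{-|x|^2/2}$ with a polynomial $R$ of degree at most $k$. Replace each partial
derivative by a forward difference quotient with step $t$. The resulting function is a combination of at
most $(k+1)^d$ translates of $e^{-|x|^2/2}$, and it tends to $g_k$ in $L_p$ as $t\to0$.
Taking $k+1=\lfloor M^{1/d}\rfloor$ gives the first estimate. The others follow by a change of variables.

(b) Use Lemma \ref{l:simplex} of the appendix, with $J+1=\lfloor M^{1/(2d+2)}\rfloor$. It has at most
$\sqrt M$ terms, and we approximate each by $\lfloor\sqrt M\rfloor$ Gaussians. By (a), for every $K'$ the
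error is at most $C(M^{(1-K')/2}+2^{-J/p})\|P\chi_T\|_p$. Take $K'=2K+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:step}]
The $m$th Fej\'er mean of the even function $\theta\mapsto\chi_{\{\cos\theta>0\}}$ has the form
$p_m(\cos\theta)$, where $p_m$ is a polynomial of degree at most $m$ with $0\le p_m\le1$ on $[-1,1]$.
That even function is constant on the open interval of radius $a=|\cos\theta|$ about $\theta$.
The Fej\'er kernel has mass at most $C/(ma)$ outside $(-a,a)$. Therefore
\[
|p_m(t)-\chi_{\{t>0\}}|\le\frac{C}{1+m|t|},\qquad -1\le t\le1 .
\]
Since $q_1,q_2\ge0$, the function $e^{-q_1}-e^{-q_2}$ takes its values in $[-1,1]$. So
$\Theta:=p_m(e^{-q_1}-e^{-q_2})$ satisfies the stated inequalities.

The function $\Theta$ is a combination of the functions $e^{-iq_1-jq_2}$ with $i+j\le m$. If $q_2$ is
constant, those with $j=0$ suffice. A nonnegative quadratic polynomial has a positive semidefinite Hessian.
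So the product of $e^{-iq_1-jq_2}$ with a member of $\D$ is a multiple of a member of $\D$. The same is true
for $\D_0$ when both Hessians are multiples of the identity.
\end{proof}

\section{Adding the individual errors}\label{s:sum}

We use the inequality of von Bahr and Esseen \cite{BE}: for $1\le p\le2$ and independent centered real
random variables $X_i$, one has $\Ex|\sum_iX_i|^p\le2\sum_i\Ex|X_i|^p$. By integration, the same holds for
random elements of $L_p$, with the $L_p$-norm in place of the absolute value.

\begin{proof}[Proof of Lemma \ref{l:sum}]
We may assume that all $b_i$ are positive. For $k\ge0$, choose a mixture $G_{i,k}$ with $2^kM_i$ components
such that $\|\psi_i-G_{i,k}\|_p\le2b_i(2^kM_i)^{-K}$. For $k\ge1$, the difference
$D_{i,k}=G_{i,k}-G_{i,k-1}$ has at most $2^{k+1}M_i$ components, and
\[
\|D_{i,k}\|_p\le Cb_iM_i^{-K}2^{-kK}.
\]
Let $\xi_{i,k}$ be independent random variables that equal $1$ with probability $4^{-k}$ and are $0$
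otherwise. Fix $k^*$, and define the random mixture
\[
Y=\sum_i\Big(G_{i,0}+\sum_{k=1}^{k^*}4^k\xi_{i,k}D_{i,k}\Big),\qquad\text{so that}\qquad
\Ex Y=\sum_iG_{i,k^*}.
\]
Its expected number of components is at most
\[
\sum_iM_i\Big(1+\sum_{k\ge1}2^{k+1}4^{-k}\Big)=3\sum_iM_i .
\]
Since $\Ex|4^k\xi_{i,k}-1|^p\le2\cdot4^{k(p-1)}$, we also have
\[
\Ex\|Y-\Ex Y\|_p^p\le C\sum_ib_i^pM_i^{-Kp}\sum_{k\ge1}2^{k(2p-2-Kp)}\le C\sum_ib_i^pM_i^{-Kp}.
\]
The inner series converges because $K>1$ and $p\le2$. By Markov's inequality, in some realization both the
number of components and $\|Y-\Ex Y\|_p^p$ are at most three times these bounds. Finally,
$\Ex Y\to\sum_i\psi_i$ in $L_p$ as $k^*\to\infty$.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{The parabolic barrier}
We test $\chi_\Omega-S$ against curvelet-like functions placed along a curved part of $\partial\Omega$, and
show that an atom interacts with at most one of them. For planar lower bounds for $\alpha$-curvelet frames,
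see \cite{Sch}.

\begin{proof}[Proof of Theorem \ref{t:barrier}]
At a point of $\partial\Omega$ farthest from the origin, all principal curvatures are positive. So there is a
patch $\Gamma\subset\partial\Omega$ on which the outer unit normal $n$ satisfies
$n(z)\cdot n(\tilde z)\ge\frac12$ and
\begin{equation}\label{e:curv}
|n(z)\cdot(z-\tilde z)|\ge c|z-\tilde z|^2,\qquad
c|z-\tilde z|\le|n(z)-n(\tilde z)|\le C|z-\tilde z| .
\end{equation}
Fix $0<\eta<1/4$, and put
\[
\delta=c_1N^{-\frac{2}{(d-1)(1-4\eta)}},\qquad L=\delta^{-\eta}.
\]
If $c_1$ is small, then $\Gamma$ contains points $z_1,\dots,z_{2N}$ with mutual distances at least
$L^2\sqrt\delta$. Let $n_i=n(z_i)$.

\smallskip\noindent\textbf{The test functions.}
Choose $\phi\in\mathcal S$ with $\|\phi\|_2=1$, with
$\supp\widehat\phi\subset\{|\xi'|\le1,\ 1\le|\xi_d|\le2\}$, and with $\int_{y_d<0}\phi\ne0$.
A suitable choice is $\phi_0(y')\phi_1'(y_d)$, where $\widehat\phi_0,\widehat\phi_1$ are even and nonnegative
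and $\widehat\phi_0(0)>0$. Let $T_i$ be a rotation that takes $n_i$ to $e_d$, followed by the map
$(x',x_d)\mapsto(x'/(c_0\sqrt\delta),\,x_d/\delta)$, where $0<c_0\le1$. Put
\[
\phi_i=|\det T_i|^{1/2}\phi(T_i(\cdot-z_i)).
\]
The set $T_i(\Omega-z_i)$ differs from $\{y_d<0\}$ only within
$\{|y_d|\le Cc_0^2|y'|^2\}\cup\{|y|\ge c\delta^{-1/2}\}$. We fix $c_0$ so small that, for all large $N$,
\begin{equation}\label{e:coef}
|\langle\chi_\Omega,\phi_i\rangle|\ge c\,\delta^{(d+1)/4}.
\end{equation}
Each $\xi\in\supp\widehat\phi_i$ has the form
\begin{equation}\label{e:xi}
\xi=\tau\delta^{-1}n_i+\xi^\perp,\qquad 1\le|\tau|\le2,\quad|\xi^\perp|\le C\delta^{-1/2}.
\end{equation}
By \eqref{e:curv} these supports are disjoint when $N$ is large. So the $\phi_i$ are orthonormal.

\smallskip\noindent\textbf{An atom sees at most one test function.}
Say that the atom $\psi=|\det A|^{1/2}g(A(\cdot-b))$ \emph{sees} $i$ if there are points $x_i\in\R^d$ and
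$\xi_i\in\supp\widehat\phi_i$ with
\[
|T_i(x_i-z_i)|\le L,\qquad|A(x_i-b)|\le L,\qquad|A^{-T}\xi_i|\le L .
\]
If there is no such $x_i$, then $|\langle\psi,\phi_i\rangle|$ is bounded by a constant times the sum of the
$L_2$-norms of $g$ and $\phi$ outside the ball of radius $L$. If there is no such $\xi_i$, it is bounded by a
constant times the $L_2$-norm of $\widehat g$ outside that ball. Hence, for every $K$,
\begin{equation}\label{e:unseen}
|\langle\psi,\phi_i\rangle|\le C_KL^{-K}\qquad\text{if $\psi$ does not see $i$.}
\end{equation}

Suppose that $\psi$ sees two indices $i\ne j$. Put $\xi=\xi_i$ and $t=|z_i-z_j|/\sqrt\delta\ge L^2$.
On the one hand,
\[
|\xi\cdot(x_i-x_j)|=|A^{-T}\xi\cdot A(x_i-x_j)|\le2L^2 .
\]
On the other hand, \eqref{e:curv} and \eqref{e:xi} give $|\xi\cdot(z_i-z_j)|\ge ct^2-Ct$.
For $l\in\{i,j\}$, the components of $x_l-z_l$ along $n_l$ and orthogonal to $n_l$ have lengths at most
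$L\delta$ and $L\sqrt\delta$. The corresponding components of $\xi$ have lengths at most $C/\delta$ and
$C(1+t)/\sqrt\delta$. So $|\xi\cdot(x_l-z_l)|\le CL(1+t)$. Together these estimates give
\[
ct^2\le CL(1+t)+2L^2,
\]
which contradicts $t\ge L^2$ when $N$ is large.

\smallskip\noindent\textbf{Conclusion.}
Let $S=\sum_{j\le N}a_j\psi_j$. At least $N$ of the $2N$ indices are seen by no $\psi_j$. For these,
\eqref{e:unseen} gives $|\langle S,\phi_i\rangle|\le C_KN^{1+\gamma}L^{-K}$. Since $L$ is a positive power
of $N$, up to a constant, this is less than half of the right side of \eqref{e:coef} when $K$ and $N$ are
large. By orthonormality,
\[
\|\chi_\Omega-S\|_2^2\ge cN\delta^{(d+1)/2}=cN^{1-\frac{d+1}{(d-1)(1-4\eta)}} .
\]
The exponent tends to $-2/(d-1)$ as $\eta\to0$, which proves the assertion for atoms.

Now let $S$ be a spline on at most $N$ simplices. We may assume that $\|\chi_\Omega-S\|_2\le1$, so the pieces
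of $S$ are bounded in $L_2$. Apply Lemma \ref{l:simplex} to each piece, with $p=2$ and
$J=\lceil6\log_2N\rceil$. Then $S$ is within $CN^{-2}$ of a combination of $N(J+1)^{d+1}$ atoms from a fixed
bounded set, with bounded coefficients. The assertion follows from the first part, applied with a smaller
$\eps<1$.
\end{proof}

\begin{remark}\label{r:large}
Theorem \ref{t:barrier} applies to $\F=\{e^{-|x|^2}\}$. So mixtures that attain an exponent above $1/(d-1)$
for $\chi_\Omega$ cannot have polynomially bounded coefficients with respect to $L_2$-normalized Gaussians.
\end{remark}

\subsection{A limit for all mixtures}
We use Warren's theorem \cite{Wa}, in the version that allows zero signs \cite{PR}: if $M\ge V$, then $M$
real polynomials of degree at most $D$ in $V$ variables take at most $(8eDM/V)^V$ sign vectors.
The reduction of exponentials on a lattice to polynomials is taken from \cite{BW}.

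\begin{proof}[Proof of Theorem \ref{t:count}]
Let $k\ge2$, $h=1/k$, $I=\{1,\dots,k\}^{d-1}$ and $M=k^{d-1}$. Let $\varphi$ be smooth, supported in
$(-\frac12,\frac12)^{d-1}$, and equal to $1$ on $[-\frac14,\frac14]^{d-1}$. For $\theta\in\{0,1\}^I$, put
\[
\varrho_\theta(x)=\arctan\Big(x_d-h^\beta\sum_{i\in I}\theta_i\,\varphi(x'/h-i)\Big),\qquad
f_\theta=f_2\,\chi_{\{\varrho_\theta<0\}} ,
\]
where $f_2\in C_c^\infty$ is fixed and equals $1$ on $[-2,2]^d$. These functions belong to
$\E^\beta(\kappa)$ for a $\kappa$ that does not depend on $k$. Let
$Z=[-\frac h4,\frac h4]^{d-1}\times(0,h^\beta)$ and $p_i=(hi,0)$. The boxes $p_i+Z$ are disjoint, and
$f_\theta=\theta_i$ on $p_i+Z$.

Suppose that for every $\theta$ there is a mixture $G$ with $N$ components such that
$\|f_\theta-G\|_2^2\le M|Z|/16$. Averaging over $Z$, we find $z$ with
\[
\sum_{i\in I}|\theta_i-G(p_i+z)|^2\le M/16 .
\]
So rounding the numbers $G(p_i+z)$ at the level $\frac12$ recovers all but at most $M/4$ entries of $\theta$.
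Whatever $G$ and $z$ are, these numbers have the form
\[
G(p_i+z)=\sum_{j=1}^Na_j\prod_lu_{jl}^{\,i_l}\prod_{l\le l'}v_{jll'}^{\,i_li_{l'}},
\]
with real numbers $a_j,u_{jl},v_{jll'}$ that do not depend on $i$. They are thus the values of $M$ fixed
polynomials of degree at most $d^2k^2$ in $d^2N$ variables.

If $d^2N\le M$, rounding produces at most $\exp(CN\log k)$ vectors. By Hoeffding's inequality, each of them
is within Hamming distance $M/4$ of at most $2^Me^{-M/8}$ vectors $\theta$. Hence $M\le CN\log k$, and this
inequality also holds if $d^2N>M$. It fails for some $k\le C'(N\log N)^{1/(d-1)}$. For this $k$ there is a
$\theta$ with
\[
\sigma_N(f_\theta)_2^2\ge M|Z|/16=c\,h^\beta\ge c\,(N\log N)^{-\beta/(d-1)}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix: Polynomials on simplices}

\begin{lemma}\label{l:simplex}
There is a bounded set $\F\subset\mathcal S$, depending only on $d$ and $\mu$, with the following property.
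Let $T$ be a simplex, $P$ a polynomial of degree at most $\mu$, $1\le p<\infty$ and $J\ge0$. Then
\[
P\chi_T=a\sum_{\nu\in\{0,\dots,J\}^{d+1}}g_\nu\circ\Phi_\nu+R,
\]
where $g_\nu\in\F$, the maps $\Phi_\nu$ are affine, and
\[
|a|\,|\det\Phi_\nu|^{-1/p}\le C\|P\chi_T\|_p,\qquad\|R\|_p\le C2^{-J/p}\|P\chi_T\|_p .
\]
The constant $C$ depends only on $d,\mu,p$.
\end{lemma}

\begin{proof}
Let $a=\max_T|P|$, which we may assume is positive. By affine invariance and equivalence of norms,
$a|T|^{1/p}\le C\|P\chi_T\|_p$. Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of $T$.
Take a smooth nonincreasing function $\zeta$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.
Put $\varphi(t)=\zeta(t)-\zeta(2t)$, so that $\supp\varphi\subset[\frac12,2]$. We take as the $\nu$th term
\[
P\prod_{i=0}^d\varphi(2^{\nu_i}\lambda_i).
\]
These terms sum to $P\prod_i(\zeta(\lambda_i)-\zeta(2^{J+1}\lambda_i))$. The sum vanishes outside $T$, and it
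equals $P$ where all $\lambda_i\ge2^{-J}$. So $|R|\le a$, and $R$ is supported on a set of measure at most
$C2^{-J}|T|$. This gives the bound on $R$.

Since $\sum_i\lambda_i=1$, the $\nu$th term vanishes unless $2^{\nu_{i_0}}\le2(d+1)$ for some $i_0$.
Let $y=\Phi_\nu(x)$ have the coordinates $y_i=2^{\nu_i}\lambda_i(x)$, $i\ne i_0$. Then
$|\det\Phi_\nu|^{-1}\le d!\,|T|$, and the term is supported in $y\in[\frac12,2]^d$. In these coordinates,
$P/a$ and
\[
2^{\nu_{i_0}}\lambda_{i_0}=2^{\nu_{i_0}}\Big(1-\sum_{i\ne i_0}2^{-\nu_i}y_i\Big)
\]
are polynomials with uniformly bounded degrees and coefficients. So the term equals $a\,g_\nu(y)$, with
$g_\nu$ in a fixed bounded subset of $C_c^\infty(\R^d)$. For a vanishing term take $g_\nu=0$ and any $i_0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BE} B.~von Bahr and C.-G.~Esseen, Inequalities for the $r$th absolute moment of a sum of random
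variables, $1\le r\le2$, \emph{Ann. Math. Statist.} 36 (1965), 299--303.

\bibitem{BW} P.~Bartlett and R.~Williamson, The VC dimension and pseudodimension of two-layer neural networks
with discrete inputs, \emph{Neural Comput.} 8 (1996), 625--628.

\bibitem{BGKP} H.~B\"olcskei, P.~Grohs, G.~Kutyniok and P.~Petersen, Optimal approximation with sparsely
connected deep neural networks, \emph{SIAM J. Math. Data Sci.} 1 (2019), 8--45.

\bibitem{CD} E.~Cand\`es and D.~Donoho, New tight frames of curvelets and optimal representations of objects
with piecewise $C^2$ singularities, \emph{Comm. Pure Appl. Math.} 57 (2004), 219--266.

\bibitem{CWBB} V.~Chandrasekaran, M.~Wakin, D.~Baron and R.~Baraniuk, Representation and compression of
multidimensional piecewise functions using surflets, \emph{IEEE Trans. Inform. Theory} 55 (2009), 374--400.

\bibitem{DT} R.~DeVore and V.~Temlyakov, Some remarks on greedy algorithms, \emph{Adv. Comput. Math.} 5
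(1996), 173--187.

\bibitem{EHR} W.~Erb, T.~Hangelbroek and A.~Ron, Anisotropic Gaussian approximation in $L_2(\R^2)$,
arXiv:1910.10319.

\bibitem{Fail} \emph{Failure of isotropic Bernstein inequalities for Gaussian and rational kernels}, preprint,
arXiv:2612.06542.

\bibitem{HR} T.~Hangelbroek and A.~Ron, Nonlinear approximation using Gaussian kernels,
\emph{J. Funct. Anal.} 259 (2010), 203--219.

\bibitem{KMV} A.~Kalai, A.~Moitra and G.~Valiant, Efficiently learning mixtures of two Gaussians,
\emph{Proc. 42nd ACM STOC} (2010), 553--562.

\bibitem{KLL} G.~Kutyniok, J.~Lemvig and W.-Q Lim, Optimally sparse approximations of 3D functions by
compactly supported shearlet frames, \emph{SIAM J. Math. Anal.} 44 (2012), 2962--3017.

\bibitem{KP} G.~Kyriazis and P.~Petrushev, New bases for Triebel--Lizorkin and Besov spaces,
\emph{Trans. Amer. Math. Soc.} 354 (2002), 749--776.

\bibitem{PV} P.~Petersen and F.~Voigtlaender, Optimal approximation of piecewise smooth functions using deep
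ReLU neural networks, \emph{Neural Networks} 108 (2018), 296--330.

\bibitem{Pi} G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey, \emph{S\'eminaire d'Analyse
Fonctionnelle 1980--1981}, \'Ecole Polytechnique, Expos\'e 5.

\bibitem{PR} R.~Pollack and M.-F.~Roy, On the number of cells defined by a set of polynomials,
\emph{C. R. Acad. Sci. Paris S\'er. I} 316 (1993), 573--577.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis},
Academic Press, 1980.

\bibitem{RG} C.-H.~Rhee and P.~Glynn, Unbiased estimation with square root convergence for SDE models,
\emph{Oper. Res.} 63 (2015), 1026--1043.

\bibitem{Sch} M.~Sch\"afer, The role of $\alpha$-scaling for cartoon approximation, arXiv:1612.01036.

\bibitem{HW} H.~Wang, Budgeted-GS: Real-time large-scale Gaussian splatting via factoring LOD,
arXiv:2610.03162.

\bibitem{YW} Y.~Wang, Sharp approximation rates for shallow ReLU neural networks on critical Besov classes,
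arXiv:2609.06418.

\bibitem{Wa} H.~Warren, Lower bounds for approximation by nonlinear manifolds,
\emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.

\end{thebibliography}
\end{document}
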